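\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[hmargin=3cm,vmargin=3.3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\bx}{\mathbf x}
\newcommand{\bz}{\mathbf z}
\newcommand{\bxi}{\boldsymbol\xi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}
\title{The best constant in Tur\'an's second main theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the best constant in Tur\'an's second main theorem on power sums for all values of the two parameters, together with all cases of equality. The constant is the value of an $L^1$ problem for incomplete polynomials. We find its asymptotics and obtain an explicit inequality that is always stronger than that of Kolesnik and Straus. When the exponent runs through an interval, the sharp numerical constant turns out to be $8$ rather than $4e$.
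\end{abstract}
\maketitle

\section{Introduction}

Let $b_1,\dots,b_n$ and $z_1,\dots,z_n$ be complex numbers, labelled so that $|z_1|\ge\dots\ge|z_n|$, and put
\[
s_\nu=\sum_{j=1}^n b_jz_j^\nu,\qquad B_k=b_1+\dots+b_k .
\]
Tur\'an's power sum method \cite{T53,T84} rests on the fact that $n$ consecutive sums $s_\nu$ cannot all be small. His \emph{first main theorem} concerns the case $|z_n|\ge1$. Its best possible form was found by Makai \cite{M59} and de Bruijn \cite{dB}: for every integer $m\ge0$,
\begin{equation}\label{first}
\max_{m<\nu\le m+n}|s_\nu|\ge\bigg(\sum_{j=0}^{n-1}2^j\binom{m+j}{j}\bigg)^{-1}|B_n| .
\end{equation}

In the \emph{second main theorem} only the largest node is normalized. This is the form used to detect zeros of $L$-functions; see \cite{T84}, \cite[Chapter~5]{Mo} and, for a recent example, \cite{Th}. Let $\tau(m,n)$ be the largest constant such that
\begin{equation}\label{second}
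\max_{m<\nu\le m+n}|s_\nu|\ge\tau(m,n)\min_{1\le k\le n}|B_k|
\qquad\text{whenever }|z_1|=1 .
\end{equation}
Tur\'an proved that $\tau(m,n)\ge (n/(C(m+n)))^n$ with an absolute constant $C$. The value of $C$ was reduced by S\'os--Tur\'an \cite{ST} and by Uchiyama \cite{U}, who reached $8e$, while Makai \cite{M64} showed that no $C<4e$ is admissible. In 1983 Kolesnik and Straus \cite{KS} proved that
\begin{equation}\label{KS}
\tau(m,n)\ge1.007\Big(\frac{n}{4e(m+n)}\Big)^n .
\end{equation}
This settled the value of $C$, but it did not provide the counterpart of \eqref{first}. To our knowledge, \eqref{KS} has remained the best general estimate, and the problem of finding $\tau(m,n)$ has remained open. Our first result solves it.

\begin{thm}\label{thm:main}
For all $m\ge0$ and $n\ge1$,
\begin{equation}\label{formula}
\tau(m,n)=\min_{x_2,\dots,x_n\in[0,1]}
\frac{\int_0^1t^m\prod_{j=2}^n|t-x_j|\,dt}{\int_0^1t^m\prod_{j=2}^n(t+x_j)\,dt}.
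\end{equation}
Equivalently, $\tau(m,n)$ is the least total variation on $[0,1]$ of a real polynomial $P(t)=\sum_{\nu=m+1}^{m+n}c_\nu t^\nu$ with $P(-1)=1$. The system
\begin{equation}\label{system}
1-2\xi_2^\nu+2\xi_3^\nu-\dots+(-1)^{n-1}2\xi_n^\nu=(-1)^{m+n-\nu}\tau,
\qquad m<\nu\le m+n,
\end{equation}
has exactly one solution with $\tau>0$ and $1=\xi_1>\xi_2>\dots>\xi_n>0$, and for this solution $\tau=\tau(m,n)$. If $\min_k|B_k|>0$, then equality holds in \eqref{second} if and only if $z_j=z_1\xi_j$ for all $j$ and $(b_1,\dots,b_n)=b_1(1,-2,2,-2,\dots)$.
\end{thm}

For example, $\tau(0,2)=\sqrt5-2$. We in fact prove a sharp inequality under the normalization $|z_\ell|\ge1$ for each $\ell$, of which \eqref{first} and \eqref{second} are the two extreme cases; see Theorem~\ref{thm:general}.

Formula \eqref{formula} can be evaluated asymptotically. Write
\[
S=2m+n,\qquad r=\sqrt{S^2+n^2},
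\]
\[
\Lambda=\Big(\frac{S}{r+n}\Big)^{S}\Big(\frac{n}{r+S}\Big)^{n},\qquad
A(m,n)=\frac{16r^3}{(r+S+n)^2}\,\Lambda .
\]

\begin{thm}\label{thm:asymp}
We have $\tau(m,n)/A(m,n)\to1$ as $n\to\infty$, uniformly in $m\ge0$. For all $m\ge0$ and $n\ge1$ we have $\tau(m,n)>\frac12A(m,n)$ and
\begin{equation}\label{clean}
\tau(m,n)>2(2m+n)\bigg(\frac{n}{4em+(3+2\sqrt2)n}\bigg)^n .
\end{equation}
Neither $4e$ nor $3+2\sqrt2$ can be replaced by a smaller number.
\end{thm}

Since $3+2\sqrt2=5.82\ldots$ and $4e=10.87\ldots$, the bound \eqref{clean} improves on \eqref{KS} for every $m$ and $n$. The gain is exponential in $n$ when $m=O(n)$.

Many applications use an integral form of \eqref{second}, in which the exponent runs through an interval. It is obtained by sampling at equally spaced points, and so it inherits the constant $4e$. In that setting $4e$ is not optimal.

\begin{thm}\label{thm:integral}
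Let $f(t)=\sum_{j=1}^nb_je^{\lambda_jt}$, where $0=\Re\lambda_1\ge\dots\ge\Re\lambda_n$. Then for all $a,d>0$,
\begin{equation}\label{intlow}
\max_{a\le t\le a+d}|f(t)|\ge\frac1{120\,n^{5/2}}\Big(\frac{d}{8a+19d}\Big)^{n-1}\min_{1\le k\le n}|B_k| .
\end{equation}
The constant $8$ is best possible: for all $a,d>0$ and $n\ge2$ there is such a sum with $|B_k|=1$ for all $k$ and
\begin{equation}\label{intup}
\max_{a\le t\le a+d}|f(t)|\le2en\Big(1+\frac da\Big)\Big(\frac d{8a}\Big)^{n-1}.
\end{equation}
\end{thm}

\subsection{Outline of the proofs}
Following Tur\'an, we write $B_k$ as a linear combination of the sums $s_\nu$. The coefficients are those of a polynomial $P_k$ that equals $1$ at the $k$ largest nodes and $0$ at the others. The sum of their moduli can only grow when the nodes are replaced by their absolute values. Majorization of this kind is familiar from \cite{M59,dB,KS}, and we claim no novelty for it.

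The main point is the choice of $k$. We average over $k$ with explicit weights that depend on the nodes, and for these weights the average can be computed exactly; see \eqref{average}. Testing a minimax problem against a discrete trial measure is the method of extremal signatures of Rivlin and Shapiro \cite{RS}. Trial measures depending on the degree were used for Chebyshev polynomials in \cite{BERW}. The matching upper bound comes from the duality theory of $L^1$ approximation, which goes back to Korkin, Zolotarev and Markov \cite{KN}.

For Theorem~\ref{thm:asymp} we open up the interval on which incomplete polynomials are concentrated \cite{SaT}, and pass to an extremal problem in the Hardy space $H^1$. The trial polynomials are combinations of Jacobi polynomials, which we analyze by the $L^2$ method of Szeg\H o and Widom \cite{Sz,W}. In Theorem~\ref{thm:integral}, the gain over $4e$ comes from replacing equally spaced samples by a kernel built from Rodrigues' formula.

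\subsection{Discussion}
Our lower bounds apply in particular to pure power sums, where all $b_j$ equal $1$, but our extremal examples are not of that kind. In the integral form we determine the sharp exponential rate as $a/d\to\infty$, and not the exact constant for given $a$, $d$ and $n$. For the opposite regime of long ranges, see Hal\'asz \cite{H}.

\section{Separating polynomials}

Let $V$ be the space of polynomials $P(z)=\sum_{\nu=m+1}^{m+n}c_\nu z^\nu$, and put $\|P\|=\sum|c_\nu|$. For $\bz=(z_1,\dots,z_n)$ with $|z_1|\ge\dots\ge|z_n|$, we set $z_{n+1}=0$ and call $k\in\{1,\dots,n\}$ a \emph{gap} of $\bz$ if $|z_k|>|z_{k+1}|$. By Hermite interpolation, each gap determines a unique $P_k^{\bz}\in V$ such that
\[
\prod_{j\le k}(z-z_j)\ \text{ divides }P_k^\bz-1,\qquad
z^{m+1}\prod_{j>k}(z-z_j)\ \text{ divides }P_k^\bz .
\]
It depends continuously on $\bz$ as long as $k$ remains a gap. If $c_\nu$ are its coefficients, then
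\begin{equation}\label{Bk}
B_k=\sum_{j=1}^nb_jP_k^\bz(z_j)=\sum_{\nu=m+1}^{m+n}c_\nu s_\nu,
\qquad |B_k|\le\|P_k^\bz\|\max_{m<\nu\le m+n}|s_\nu| .
\end{equation}
We write $h_p$ for the complete homogeneous symmetric polynomial of degree $p$.

\begin{lem}\label{lem:expansion}
Let $k$ be a gap of $\bz$, and put $u_j=1/z_j$ for $j\le k$. Then
\begin{equation}\label{expansion}
(-1)^{m+n+1-k}P_k^\bz(-z)=z^{m+1}\prod_{j>k}(z+z_j)\sum_{i=1}^ku_iH_i\prod_{j<i}(1+u_jz),
\end{equation}
where
\[
H_i=\sum_{p\ge0}h_p(z_{k+1},\dots,z_n)\,h_{m+n-k+p}(u_1,\dots,u_i).
\]
\end{lem}

\begin{proof}
We have $P_k^\bz(z)=z^{m+1}\prod_{j>k}(z-z_j)\,Q(z)$, where $Q$ is the polynomial of degree less than $k$ that interpolates
\[
g(z)=z^{-m-1}\prod_{j>k}(z-z_j)^{-1}=\sum_{p\ge0}h_p(z_{k+1},\dots,z_n)\,z^{-(m+n-k+p)-1}
\]
at $z_1,\dots,z_k$. The series converges locally uniformly for $|z|>|z_{k+1}|$. The divided difference of $z\mapsto1/(z-y)$ at $z_1,\dots,z_i$ is $(-1)^{i-1}\prod_{j\le i}u_j/(1-u_jy)$. Expanding in powers of $y$, we see that the divided difference of $z^{-p-1}$ is $(-1)^{i-1}u_1\cdots u_i\,h_p(u_1,\dots,u_i)$. Newton's formula now gives
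\[
Q(z)=\sum_{i=1}^ku_iH_i\prod_{j<i}(1-u_jz),
\]
and \eqref{expansion} follows.
\end{proof}

\begin{lem}\label{lem:major}
Let $x_j=\min\{|z_j|,1\}$ and let $k$ be a gap of $\bx=(x_1,\dots,x_n)$. Then $k$ is a gap of $\bz$, each coefficient of $P_k^\bz$ is at most as large in modulus as the corresponding coefficient of $P_k^\bx$, and
\[
\|P_k^\bz\|\le\|P_k^\bx\|=(-1)^{m+n+1-k}P_k^\bx(-1).
\]
\end{lem}

\begin{proof}
We have $|z_j|=x_j$ for $j>k$ and $|z_j|\ge x_j$ for $j\le k$. The right-hand side of \eqref{expansion} is a power series with nonnegative coefficients in $z$, $u_1,\dots,u_k$ and $z_{k+1},\dots,z_n$. All assertions follow by termwise comparison.
\end{proof}

\section{The upper bound}

Fix $\ell\in\{1,\dots,n\}$, and let $\tau_\ell$ be the largest constant such that
\[
\max_{m<\nu\le m+n}|s_\nu|\ge\tau_\ell\min_{\ell\le k\le n}|B_k|
\qquad\text{whenever }|z_\ell|\ge1 .
\]
By scaling the nodes we see that $\tau_1=\tau(m,n)$. For a real polynomial $q$ of degree at most $n-1$, put
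\[
N(q)=\int_0^1t^m|q(t)|\,dt,\qquad L(q)=(-1)^{n-1}\int_0^1t^mq(-t)\,dt .
\]
If $P\in V$ and $P'(t)=t^mq(t)$, then $N(q)$ is the variation of $P$ on $[0,1]$, and
\begin{equation}\label{PL}
P(-1)=(-1)^{m+n}L(q).
\end{equation}
Let $W_\ell$ be the space of those $q$ that are divisible by $(t-1)^{\ell-1}$, and set
\[
\varepsilon_\ell=\min\{N(q):q\in W_\ell,\ L(q)=1\}>0 .
\]
Let $X_\ell$ be the set of tuples $\bx$ with $1=x_1=\dots=x_\ell\ge\dots\ge x_n\ge0$. For $\bx\in X_\ell$ we define
\[
q_\bx(t)=\prod_{j=2}^n(t-x_j)\in W_\ell,\qquad\text{so that}\qquad
L(q_\bx)=\int_0^1t^m\prod_{j=2}^n(t+x_j)\,dt>0 .
\]
Note that $q_\bx$ has sign $(-1)^{k-1}$ on $(x_{k+1},x_k)$.

\begin{lem}\label{lem:L1}
The minimizer defining $\varepsilon_\ell$ is unique. It is a positive multiple of $q_{\bxi}$, where $\bxi\in X_\ell$ satisfies $1>\xi_{\ell+1}>\dots>\xi_n>0$. Moreover,
\begin{equation}\label{EL}
\int_0^1t^mq(t)\sgn q_{\bxi}(t)\,dt=\varepsilon_\ell L(q),\qquad q\in W_\ell .
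\end{equation}
\end{lem}

\begin{proof}
Let $q_*$ be a minimizer. It has finitely many zeros, so $N$ is differentiable at $q_*$ in every direction. Hence $\int_0^1t^mq\sgn q_*\,dt$ vanishes when $q\in W_\ell$ and $L(q)=0$. It equals $\varepsilon_\ell$ for $q=q_*$, so \eqref{EL} holds with $\sgn q_*$ in place of $\sgn q_{\bxi}$.

Suppose that $q_*$ changes sign in $(0,1)$ only at $y_1,\dots,y_p$, with $p<n-\ell$. Then
\[
q(t)=(t+c)(t-1)^{\ell-1}\prod_{i=1}^p(t-y_i)
\]
belongs to $W_\ell$. The number $L(q)$ has opposite signs for $c=0$ and $c=1$, so it vanishes for some $c\in(0,1)$. But $q\sgn q_*$ has constant sign almost everywhere on $(0,1)$, which is a contradiction. Thus $q_*$ has $n-\ell$ simple zeros in $(0,1)$, and it is a multiple of $q_{\bxi}$ for some $\bxi$ as in the statement. The multiple is positive because $L(q_{\bxi})>0$.

If $q$ is another minimizer, then \eqref{EL} forces $q\sgn q_{\bxi}\ge0$ on $(0,1)$. Hence $q$ vanishes at $\xi_{\ell+1},\dots,\xi_n$, and $q=q_*$.
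\end{proof}

\begin{prop}\label{prop:upper}
We have $|P_k^{\bxi}(-1)|=1/\varepsilon_\ell$ for $\ell\le k\le n$, and $\tau_\ell\le\varepsilon_\ell$.
\end{prop}

\begin{proof}
The gaps of $\bxi$ are $\ell,\dots,n$. For each of them, $P=P_k^{\bxi}$ is real and $P-1$ vanishes to order at least $\ell$ at $1$. Thus $P'=t^mq$ with $q\in W_\ell$. By \eqref{EL},
\[
\varepsilon_\ell L(q)=\sum_{i=\ell}^n(-1)^{i-1}\big(P(\xi_i)-P(\xi_{i+1})\big)=(-1)^{k-1},
\]
and the first assertion follows from \eqref{PL}.

Now take real nodes $z_1>\dots>z_\ell=1$, and $z_j=\xi_j$ for $j>\ell$. They are distinct and nonzero, so we can choose the $b_j$ to make $s_\nu=(-1)^\nu$ for $m<\nu\le m+n$. Then \eqref{Bk} gives $B_k=P_k^\bz(-1)$. Letting $z_1\to1$, we get $|B_k|\to1/\varepsilon_\ell$ for every $k\ge\ell$. Hence $\tau_\ell\le\varepsilon_\ell$.
\end{proof}

\section{The lower bound}

\subsection{An exact averaging identity}
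For $\bx\in X_1$ we introduce the weights
\[
\mu_k=\int_{x_{k+1}}^{x_k}t^m|q_\bx(t)|\,dt,\qquad 1\le k\le n .
\]
They add up to $N(q_\bx)$, and $\mu_k>0$ precisely when $k$ is a gap of $\bx$. Sums over $k$ in this subsection run over these gaps.

\begin{prop}\label{prop:average}
For every $\bx\in X_1$,
\begin{equation}\label{average}
\sum_k\mu_k\|P_k^\bx\|=L(q_\bx).
\end{equation}
Consequently, if $|z_1|\ge1$ and $x_j=\min\{|z_j|,1\}$, then
\begin{equation}\label{weighted}
\sum_k\mu_k|B_k|\le L(q_\bx)\max_{m<\nu\le m+n}|s_\nu| .
\end{equation}
\end{prop}

\begin{proof}
Let $P\in V$ satisfy $P'=t^mq_\bx$. We claim that
\begin{equation}\label{decomp}
P=\sum_k\big(P(x_k)-P(x_{k+1})\big)P_k^\bx .
\end{equation}
Suppose that $y>0$ occurs $p\ge1$ times among $x_1,\dots,x_n$. Then $P'$ vanishes to order at least $p-1$ at $y$, so $P\equiv P(y)$ modulo $(t-y)^p$. To the same modulus, $P_k^\bx\equiv1$ if $x_k\le y$ and $P_k^\bx\equiv0$ otherwise. The right-hand side of \eqref{decomp} therefore telescopes to $P(y)-P(0)=P(y)$.

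If $0$ occurs $p_0\ge0$ times among $x_1,\dots,x_n$, then both sides vanish to order at least $m+1+p_0$ at the origin. Their difference thus has $m+n+1$ zeros and degree at most $m+n$, which proves the claim.

Evaluate \eqref{decomp} at $-1$. We have $P(x_k)-P(x_{k+1})=(-1)^{k-1}\mu_k$, while Lemma~\ref{lem:major} gives $P_k^\bx(-1)=(-1)^{m+n+1-k}\|P_k^\bx\|$. Every term therefore has sign $(-1)^{m+n}$, and \eqref{average} follows from \eqref{PL}. Inequality \eqref{weighted} now follows from \eqref{Bk} and Lemma~\ref{lem:major}.
\end{proof}

\subsection{The best constant and the cases of equality}

\begin{thm}\label{thm:general}
For $1\le\ell\le n$,
\[
\tau_\ell=\varepsilon_\ell=\min_{\bx\in X_\ell}\frac{N(q_\bx)}{L(q_\bx)},
\]
and the minimum is attained only at $\bx=\bxi$.
\end{thm}

\begin{proof}
The second equality and the uniqueness are contained in Lemma~\ref{lem:L1}. If $|z_\ell|\ge1$, then the tuple $\bx$ in \eqref{weighted} belongs to $X_\ell$ and has no gap $k<\ell$. Hence
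\begin{equation}\label{chain}
\max_{m<\nu\le m+n}|s_\nu|\ge\frac{N(q_\bx)}{L(q_\bx)}\min_{k\ge\ell}|B_k|\ge\varepsilon_\ell\min_{k\ge\ell}|B_k| .
\end{equation}
Thus $\tau_\ell\ge\varepsilon_\ell$, and Proposition~\ref{prop:upper} gives the reverse inequality.
\end{proof}

For $\ell=n$ all $\xi_j$ equal $1$. Then \eqref{expansion} gives $1/\tau_n=\|P_n^{\bxi}\|=\sum_{j<n}2^j\binom{m+j}j$, and we recover \eqref{first}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\ell=1$. Theorem~\ref{thm:general} and \eqref{PL} give both descriptions of $\tau(m,n)$.

For $1=x_1>\dots>x_n>0$, the system \eqref{system} with $\bx$ in place of $\bxi$ says that
\[
\int_0^1t^mq\sgn q_\bx\,dt=\tau L(q)
\]
for $q=\nu t^{\nu-m-1}$, and hence for all $q\in W_1$. By \eqref{EL}, the pair $(\bxi,\varepsilon_1)$ is a solution. Conversely, let $(\bx,\tau)$ be a solution. Taking $q=q_\bx$ gives $\tau=N(q_\bx)/L(q_\bx)\ge\varepsilon_1$, and taking $q=q_{\bxi}$ gives $\tau\le\varepsilon_1$. Hence $\tau=\varepsilon_1$ and $\bx=\bxi$.

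By \eqref{system}, the configurations listed in the theorem give equality in \eqref{second}. Suppose conversely that equality holds, normalized so that $\min_k|B_k|=1$. By \eqref{chain} we have $|z_j|=\xi_j$ for all $j$. Moreover,
\begin{equation}\label{eqcase}
1\le|B_n|\le\|P_n^\bz\|\,\varepsilon_1\le\|P_n^{\bxi}\|\,\varepsilon_1=1 ,
\end{equation}
so the coefficients of $P_n^\bz$ and $P_n^{\bxi}$ have equal moduli. By \eqref{expansion}, the coefficient of $z^{m+1}$ in $P_n^\bz$ is
\[
\sum_{i=1}^nu_ih_m(u_1,\dots,u_i)=h_{m+1}(u_1,\dots,u_n).
\]
All monomials in this sum must therefore have the same argument. Comparing $u_1^{m+1}$ with $u_1^mu_j$, we get $z_j=z_1\xi_j$.

A rotation of the nodes does not change $|s_\nu|$, so we may assume that $\bz=\bxi$. By \eqref{expansion}, the $n$ coefficients of $P_n^{\bxi}$ are nonzero and alternate in sign. Equality in \eqref{eqcase} then forces $(-1)^\nu s_\nu$ to be independent of $\nu$. Since the $s_\nu$ determine the $b_j$, comparison with \eqref{system} completes the proof.
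\end{proof}

\section{Asymptotics of the best constant}

\subsection{Transfer to the unit disc}
We use normalized arc length on the unit circle $\T$, and write $\|\cdot\|_p$ for the corresponding norms. Put
\[
\kappa=\frac nS\in(0,1],\qquad\delta=\frac{\kappa}{(1+\kappa)^2},\qquad\alpha=1-4\delta=\Big(\frac m{m+n}\Big)^2,
\]
and
\[
x(w)=\frac{(1+\kappa w)(1+\kappa/w)}{(1+\kappa)^2},\qquad
\Psi(w)=w^n\Big(\frac{1+\kappa w}{1+\kappa/w}\Big)^m .
\]
Then $x(w)=1-2\delta+\delta(w+1/w)$ maps $\T$ two-to-one onto $[\alpha,1]$, and $|\Psi|=1$ on $\T$. Differentiation gives
\begin{equation}\label{logder}
\frac{w\Psi'(w)}{\Psi(w)}=n\,\frac{(1+\kappa)(1+w)^2}{2(1+\kappa w)(w+\kappa)}=(m+n)\frac{x(w)-\alpha}{x(w)} .
\end{equation}

Let $f(t)=t^mq(t)$, where $q$ is real and of degree at most $n-1$. We associate with $f$ the function
\[
F(w)=\delta\,(w^{-1}-w)\,\Psi(w)f(x(w)).
\]
It is a polynomial, because $\Psi(w)x(w)^m=(1+\kappa)^{-2m}(1+\kappa w)^{2m}w^n$. The quotient $F/\Psi$ is purely imaginary on $\T$, and a change of variables gives
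\begin{equation}\label{norm}
\pi\|F\|_1=\int_\alpha^1|f(t)|\,dt\le N(q).
\end{equation}
For $0<t\le1$, let $w_t\in(-\kappa,0)$ be the solution of $x(w_t)=-t$. Then
\begin{equation}\label{value}
|f(-t)|=(1-w_t^2)\,|F(w_t)|\,K(t),\qquad K(t)=\frac{|w_t|}{\delta(1-w_t^2)^2|\Psi(w_t)|}.
\end{equation}
Using $(r+S+n)^2=2(r+S)(r+n)$, one checks that
\[
w_1=-\frac{Sn}{(r+S)(r+n)},\qquad1-w_1^2=\frac{4r(S+n)}{(r+S+n)^2},\qquad
\frac{1+\kappa w_1}{1+\kappa/w_1}=-\Big(\frac S{r+n}\Big)^2 .
\]
Hence $|\Psi(w_1)|=\Lambda$ and
\begin{equation}\label{K1}
K(1)=\frac{(r+S+n)^2}{8r^2\Lambda}=\frac{2r}{A(m,n)} .
\end{equation}
Finally, if $q$ has degree $p$ and all its zeros lie in $[0,1]$, then
\begin{equation}\label{domin}
|f(-t)|\le|f(-1)|\Big(\frac{1+t}2\Big)^{2m+p},\qquad0\le t\le1 .
\end{equation}
Indeed, $t\le((1+t)/2)^2$, and $(t+y)/(1+y)\le(1+t)/2$ for $y\in[0,1]$.

\subsection{The explicit bounds}
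Let $\ell=1$ and $q=q_{\bxi}$. The standard estimate $(1-|w|^2)|F(w)|\le\|F\|_1$, together with \eqref{norm} and \eqref{value}, gives
\begin{equation}\label{crude}
|f(-1)|\le K(1)N(q)/\pi .
\end{equation}
Integrating \eqref{domin} gives $L(q)\le2|f(-1)|/S$. By \eqref{K1} we conclude that
\begin{equation}\label{explicit}
\tau(m,n)\ge\frac{\pi S}{4r}A(m,n)=\frac{4\pi r^2}{(r+S+n)^2}\,S\Lambda .
\end{equation}
Since $r\le\sqrt2S$ and $S+n\le\sqrt2r$, the right-hand side exceeds both $\frac12A(m,n)$ and $2S\Lambda$.

To deduce \eqref{clean}, write $\Lambda^{-1/n}=E(S/n)$, where
\[
E(s)=\exp\big(s\arsinh(1/s)+\arsinh s\big),\qquad s\ge1 .
\]
With $v=\arsinh(1/s)\in(0,1)$ we have $E'/E=v$ and $E''/E=v^2-\sinh^2v/\cosh v$. The latter is nonnegative, because
\[
\frac{\sinh^2v}{v^2}\le1+(\sinh^21-1)v^2\le1+\frac{v^2}2\le\cosh v .
\]
Also $E(s)\sim2es$ and $E'(s)\to2e$ as $s\to\infty$. Thus $E'\le2e$, and
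\[
E(S/n)\le E(1)+2e(S/n-1)=3+2\sqrt2+4em/n .
\]
This proves \eqref{clean}.

\subsection{The asymptotic lower bound}
To prove a limit that is uniform in $m$, it suffices to consider sequences of pairs $(m,n)$ along which $n\to\infty$ and $\kappa$ converges to some $\kappa_0\in[0,1]$. All limits below are taken along such a sequence. Then $w_1$ converges to a point $w_*\in(-1,0]$, and $r/(2S)$ converges to $\gamma=\frac12\sqrt{1+\kappa_0^2}$.

From \eqref{logder} and $\delta^2(w-1/w)^2=(x-1)(x-\alpha)$ we obtain
\[
\frac d{dt}\log\frac1{|w_t|}=\frac1{\sqrt{(t+1)(t+\alpha)}},\qquad
\frac d{dt}\log\frac1{|\Psi(w_t)|}=\frac{m+n}t\sqrt{\frac{t+\alpha}{t+1}} .
\]
The last expression equals $r/2$ at $t=1$. Therefore, for each fixed $y\ge0$,
\begin{equation}\label{laplace}
w_{1-y/S}\to w_*,\qquad K(1-y/S)/K(1)\to e^{-\gamma y}.
\end{equation}

\begin{lem}\label{lem:osc}
Let $k\ge1$, and let $\chi\in C(\T)$ satisfy $\chi(-1)=0$. Then $\int_\T F\Psi^k\chi\to0$, uniformly over all polynomials $F$ with $\|F\|_1\le1$. Moreover, $\int_\T\Psi^k\chi\to0$ for every $\chi\in L^1(\T)$ and every integer $k\ne0$.
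\end{lem}

\begin{proof}
By approximation we may assume that $\chi$ is smooth and vanishes near $-1$. The factor multiplying $n$ in \eqref{logder} is positive on $\T\setminus\{-1\}$ for all $\kappa\in[0,1]$, and it is jointly continuous in $(\kappa,w)$ near such points. By compactness, its real part is at least some $c>0$ on a set
\[
U=\{\rho\zeta:\rho_0\le\rho\le1,\ \zeta\in\operatorname{supp}\chi\},
\]
where $c$ and $\rho_0\in(0,1)$ do not depend on $\kappa$. Thus $\Psi$ is holomorphic near $U$, and $|\Psi(\rho\zeta)|\le\rho^{cn}$ on $U$.

Extend $\chi$ to a smooth function on the closed disc that is supported in $U$. By Stokes' formula, the integral is bounded by a constant times
\[
\int_U|F||\Psi|^k\,dA\le2\pi\|F\|_1\int_0^1\rho^{cn}\,d\rho=O(1/n).
\]
The second assertion follows by taking $F=1$, using density in $L^1$, and conjugating.
\end{proof}

\begin{lem}\label{lem:pi4}
Let $F=F_n$ be polynomials such that $\|F\|_1\le1$ and $F/\Psi$ is purely imaginary on $\T$. If $\zeta_n\to w_*$, then $\limsup\,(1-w_*^2)|F(\zeta_n)|\le\pi/4$.
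\end{lem}

\begin{proof}
The polynomials $F$ form a normal family in the disc, so we may take $\zeta_n=w_*$. For $\eta>0$ put
\[
\chi(w)=\Big(\frac{1+w}2\Big)^{\eta}\frac{1-w_*w}{1-w_*\overline w},\qquad w\in\T .
\]
This function is continuous, $|\chi|\le1$ and $\chi(-1)=0$. Write $F=ig\Psi$ on $\T$ with $g$ real. By Cauchy's formula, there are unimodular constants $\omega=\omega_n$ such that
\[
\Big(\frac{1+w_*}2\Big)^\eta(1-w_*^2)|F(w_*)|=\Big|\int_\T F\chi\Big|=\int_\T g\,\Re(\omega\Psi\chi).
\]
Let $\sum_{k=1}^pc_k\cos k\theta$ be a Fej\'er mean of $\sgn\cos\theta$. By the maximum principle, $|\Re\sum c_k\zeta^k|\le1$ for $|\zeta|\le1$. Hence
\[
1\ge\int_\T g\,\Re\sum_{k=1}^pc_k(\omega\Psi\chi)^k=c_1\int_\T g\,\Re(\omega\Psi\chi)+o(1),
\]
where we applied Lemma~\ref{lem:osc} to $g\Psi^k=-iF\Psi^{k-1}$ for $k\ge2$. Since $c_1\to4/\pi$ as $p\to\infty$, the lemma follows on letting $p\to\infty$ and $\eta\to0$.
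\end{proof}

Take $q=q_{\bxi}$ again. By \eqref{norm}, \eqref{value}, \eqref{laplace} and Lemma~\ref{lem:pi4},
\[
\limsup\frac{|f(-1+y/S)|}{K(1)N(q)}\le\frac14e^{-\gamma y}
\]
for each $y\ge0$. By \eqref{domin} and \eqref{crude}, the same quotient is at most $e^{-y/4}$ for $0\le y\le S$ and $S\ge2$. Since $SL(q)=\int_0^S|f(-1+y/S)|\,dy$, Fatou's lemma gives
\[
\limsup\frac{S}{K(1)\tau(m,n)}\le\frac1{4\gamma}.
\]
As $4\gamma S\sim2r$, formula \eqref{K1} shows that
\begin{equation}\label{liminf}
\liminf\tau(m,n)/A(m,n)\ge1 .
\end{equation}

\subsection{Trial polynomials}
Fix $j\ge0$ and put $p=n-1-j$. Let $f_j$ be the multiple of $t^mP_p^{(0,2m)}(2t-1)$, where $P_p^{(0,2m)}$ is the Jacobi polynomial, for which
\[
G_j(w)=(1-w^2)^{1/2}w^{-j-1}\Psi(w)f_j(x(w))
\]
satisfies $G_j(0)=1$. Note that $G_j$ is $(1-w^2)^{1/2}$ times a polynomial. On $\T\setminus\{\pm1\}$ we write $G_j=g_j\Gamma_j$, where
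\[
g_j=|1-w^2|^{1/2}f_j(x(w))\ \text{ is real},\qquad
\Gamma_j=\frac{(1-w^2)^{1/2}}{|1-w^2|^{1/2}}\,w^{-j-1}\Psi\ \text{ is unimodular}.
\]

\begin{lem}\label{lem:Jacobi}
For fixed $j$ we have $\|g_j-2\Re\Gamma_j\|_2\to0$, and $G_j\to1$ locally uniformly in the open disc. Moreover, $\int_0^\alpha|f_j|\,dt=o(\delta)$.
\end{lem}

\begin{proof}
We use the following standard facts \cite[Chapter~IV]{Sz}. The polynomial $P_p^{(0,2m)}(2t-1)$ has leading coefficient $\binom{2p+2m}p$, its zeros lie in $(0,1)$, and its squared norm in $L^2([0,1],t^{2m}dt)$ is $1/(2p+2m+1)$. With $\beta=2p+2m$, the diagonal and off-diagonal recurrence coefficients of the orthonormal polynomials are
\begin{equation}\label{rec}
\frac12+\frac{2m^2}{\beta(\beta+2)}=1-(2+o(1))\delta,\qquad
\frac{p(p+2m)}{\beta\sqrt{\beta^2-1}}=(1+o(1))\delta .
\end{equation}

Before normalization, the value of $G_j(0)$ is $(1+\kappa)^{-2m}\delta^p\binom{2p+2m}p$. We have
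\[
\binom{2p+2m}p\sim\delta^{j+1}\binom{S+n}n,\qquad
(1+\kappa)^{-2m}\delta^n=\frac{S^Sn^n}{(S+n)^{S+n}} .
\]
By Stirling's formula, this value is asymptotic to $(4\pi(m+n)\delta)^{-1/2}$. After normalization we therefore have $\int_0^1f_j^2\,dt\sim2\pi\delta$. A change of variables gives $\int_\alpha^1f_j^2\,dt=\pi\delta\|g_j\|_2^2$, so $\limsup\|g_j\|_2^2\le2$.

On the other hand, $\int_\T g_j\Gamma_j=G_j(0)=1$, and $\int_\T\Gamma_j^2\to0$ by Lemma~\ref{lem:osc}. Hence
\[
\|g_j-2\Re\Gamma_j\|_2^2=\|g_j\|_2^2-2+o(1).
\]
This proves the first assertion. It also shows that $\|g_j\|_2^2\to2$, and so $\int_0^\alpha f_j^2\,dt=o(\delta)$. Next,
\[
G_j-1=(g_j-2\Re\Gamma_j)\Gamma_j+\Gamma_j^2
\]
tends to zero weakly in $L^2(\T)$, which gives the second assertion.

Finally, \eqref{rec} implies that $\int_0^1(1-t)^2f_j^2\,dt=O(\delta^3)$. Fix $T>4$ and split $[0,\alpha]$ into the parts where $1-t\le T\delta$ and $1-t>T\delta$. The Cauchy--Schwarz inequality on each part gives
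\[
\int_0^\alpha|f_j|\,dt\le o(\delta)+O(\delta T^{-1/2}),
\]
where the last implied constant does not depend on $T$. Now let $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asymp}]
Fix a real polynomial $u(w)=\sum_ju_jw^j$ with $u(w_*)\ne0$, and set $h=(1-w^2)^{1/2}u$. We use the trial function $f=t^mq=\sum_ju_jf_j$. Its associated polynomial is
\[
F=\delta(1-w^2)^{1/2}\sum_ju_jw^jG_j .
\]
By Lemma~\ref{lem:Jacobi}, $F/\delta\to h$ locally uniformly in the disc. Since $\Gamma_j=\overline w^{\,j}\Gamma_0$ on $\T$, the same lemma gives
\[
\frac{\|F\|_1}\delta=\int_\T|1-w^2|^{1/2}\,\big|2\Re(\Gamma_0\overline u)\big|+o(1).
\]
Expand $|\cos\theta|$ in its absolutely convergent Fourier series, whose constant term is $2/\pi$. Lemma~\ref{lem:osc} then shows that the integral tends to $\frac4\pi\|h\|_1$. By \eqref{norm} and the last assertion of Lemma~\ref{lem:Jacobi},
\[
N(q)\sim4\delta\|h\|_1 .
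\]

The function $\Psi$ has constant sign on $(-\kappa,0)$. Hence \eqref{value} and \eqref{laplace} show that, up to a sign that does not depend on $y$,
\[
\frac{f(-1+y/S)}{\delta K(1)}\to(1-w_*^2)\,h(w_*)\,e^{-\gamma y}.
\]
By \eqref{value} we also have $|f_j(-1)|=O(\delta K(1))$. Applying \eqref{domin} to each $f_j$, we see that the left-hand side is $O(e^{-y/4})$ for $0\le y\le S$. By dominated convergence,
\[
|L(q)|\sim\frac{\delta K(1)}{\gamma S}(1-w_*^2)|h(w_*)| .
\]
Since $\tau(m,n)\le N(q)/|L(q)|$, we obtain from \eqref{K1} that
\[
\limsup\frac{\tau(m,n)}{A(m,n)}\le\frac{\|h\|_1}{(1-w_*^2)|h(w_*)|}.
\]
The right-hand side equals $1$ for $h_*(w)=(1-w_*w)^{-2}$. The function $(1-w^2)^{-1/2}h_*$ belongs to $H^1$ and has real coefficients. Taking its Fej\'er means for $u$, we can make $h$ arbitrarily close to $h_*$ in $H^1$. Together with \eqref{liminf}, this proves that $\tau(m,n)/A(m,n)\to1$.

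The explicit bounds were proved above. If $n\to\infty$ with $S/n=s$ fixed, then $\tau(m,n)^{1/n}\to1/E(s)$. Since $E(1)=3+2\sqrt2$ and $E(s)\sim2es$ as $s\to\infty$, neither constant in \eqref{clean} can be lowered.
\end{proof}

\section{The integral form}

Let $f$, $a$ and $d$ be as in Theorem~\ref{thm:integral}, and put
\[
M=\max_{a\le t\le a+d}|f(t)|,\qquad
g(w)=\sum_{j=1}^n\frac{b_je^{a\lambda_j}}{w-\lambda_j},\qquad\beta=\frac{4n}{ed}.
\]

\begin{lem}\label{lem:kernel}
If $\sigma\ge0$, $\Re w\ge-\sigma$ and $w\notin\{\lambda_1,\dots,\lambda_n\}$, then
\[
|g(w)|\le\sqrt{6n}\;d\,e^{\sigma d}M\prod_{j=1}^n\Big(1+\frac\beta{|w-\lambda_j|}\Big).
\]
\end{lem}

\begin{proof}
Let $\Phi_0(t)=(1-t^2)^n/I$ on $[-1,1]$ and $\Phi_0=0$ elsewhere, where
\[
I=\int_{-1}^1(1-t^2)^n\,dt=\frac{2^{2n+1}n!^2}{(2n+1)!}\ge\frac2{n+1}.
\]
In this proof, norms are taken with respect to Lebesgue measure on the line. We have $\sqrt2\|\Phi_0\|_{L^2}\le\sqrt{2/I}\le\sqrt{6n}$. By Rodrigues' formula for the Legendre polynomials and Stirling's formula,
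\[
\sqrt2\,\|\Phi_0^{(n)}\|_{L^2}=\sqrt{2n+1}\,\frac{(2n)!}{2^nn!}\le\sqrt{6n}\Big(\frac{2n}e\Big)^n .
\]
Plancherel's theorem and H\"older's inequality give $\|\Phi_0^{(k)}\|_{L^2}\le\|\Phi_0\|_{L^2}^{1-k/n}\|\Phi_0^{(n)}\|_{L^2}^{k/n}$. Hence $\Phi(t)=\frac2d\Phi_0(\frac{2t}d-1)$ is supported in $[0,d]$, has integral $1$, and satisfies
\begin{equation}\label{Phi}
\|\Phi^{(k)}\|_{L^1}\le\sqrt{6n}\,\beta^k,\qquad0\le k\le n .
\end{equation}

Put $\zeta_j=\lambda_j-w$ and
\[
\varphi=\prod_{j=1}^n\Big(1+\frac1{\zeta_j}\frac d{dt}\Big)\Phi,\qquad\psi(t)=\int_t^d\varphi(y)\,dy .
\]
Integration by parts shows that $\int\varphi=1$ and $\int\varphi(t)e^{\zeta_jt}\,dt=0$ for each $j$. One more integration by parts gives $\int_0^d\psi(t)e^{\zeta_jt}\,dt=1/(w-\lambda_j)$. Therefore
\[
g(w)=\int_0^d\psi(t)e^{-wt}f(a+t)\,dt .
\]
By \eqref{Phi} we have $|\psi|\le\|\varphi\|_{L^1}\le\sqrt{6n}\prod_j(1+\beta/|\zeta_j|)$, and the lemma follows.
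\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integral}]
Put $T=a+d$, $Y=2n/T$ and $y_j=\min\{-\Re\lambda_j,Y\}$. With respect to the arcsine distribution on $[0,Y]$, the variable $\sigma$ has mean $Y/2$, and $\log|\sigma-y_j|$ has mean $\log(Y/4)$. Hence there is a $\sigma\in(0,Y)$, different from all $y_j$, such that
\begin{equation}\label{sigma}
e^{\sigma T}\prod_{j=1}^n\frac1{|\sigma-y_j|}\le\Big(\frac{2eT}n\Big)^n .
\end{equation}
The exponents with $\Re\lambda_j>-\sigma$ are $\lambda_1,\dots,\lambda_k$ for some $k\ge1$. Let $U$ be the union of the rectangles
\[
\{w:-\sigma\le\Re w\le Y,\ |\Im w-\Im\lambda_j|\le Y\},\qquad1\le j\le k .
\]
Its boundary has length at most $8nY$, and the residue theorem gives
\[
B_k=\frac1{2\pi i}\int_{\partial U}e^{-aw}g(w)\,dw .
\]
For $w\in\partial U$ we have $|w-\lambda_j|\ge|\sigma-y_j|$ for all $j$. Indeed, if $j>k$ or $\Re w=-\sigma$, this follows by comparing real parts. In the remaining cases $|w-\lambda_j|\ge Y$. Thus
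\[
1+\frac\beta{|w-\lambda_j|}\le\frac{\beta+Y}{|\sigma-y_j|},\qquad w\in\partial U .
\]
Lemma~\ref{lem:kernel} and \eqref{sigma} now yield
\[
|B_k|\le\frac{4nYd}\pi\sqrt{6n}\,M\Big(\frac{2eT(\beta+Y)}n\Big)^n
=\frac{8\sqrt6}\pi\,n^{5/2}\,\frac dT\Big(\frac{8T}d+4e\Big)^nM .
\]
Since $d\le T$, $8+4e<19$ and $19\cdot8\sqrt6/\pi<120$, this proves \eqref{intlow}.

For \eqref{intup}, let $t_1,\dots,t_{n-1}$ be the zeros of the Chebyshev polynomial of degree $n-1$ for $[a,a+d]$. Then $\prod_i|t-t_i|\le2(d/4)^{n-1}$ on that interval. The Hobby--Rice theorem \cite{HR} states that any $n-1$ real integrable functions on an interval are all orthogonal to some function with values $\pm1$ and at most $n-1$ sign changes. After the substitution $x=e^{-y}$, it provides such a function $B$ on $(0,\infty)$ for which
\[
F(t)=\int_0^\infty B(y)e^{-yt}\,dy
\]
vanishes at $t_1,\dots,t_{n-1}$. If $B$ changes sign at $y_2<y_3<\cdots$, then
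\[
f(t)=tF(t)=\pm\big(1-2e^{-y_2t}+2e^{-y_3t}-\cdots\big).
\]
Adding terms with coefficient zero if necessary, we obtain a sum of $n$ terms with $|B_k|=1$ for all $k$.

In the half-plane $\Re t>a/n$ we have $|F(t)|\le n/a$. Dividing by the Blaschke product with zeros $t_i$ and using the maximum principle, we find that for $a\le t\le a+d$,
\[
|F(t)|\le\frac na\prod_{i=1}^{n-1}\frac{|t-t_i|}{t+t_i-2a/n}
\le\frac{2n}a\Big(\frac d{8a(1-1/n)}\Big)^{n-1}
\le\frac{2en}a\Big(\frac d{8a}\Big)^{n-1}.
\]
This is \eqref{intup}. Letting $n\to\infty$ and then $a/d\to\infty$, we see that \eqref{intlow} fails with any constant smaller than $8$, whatever constant replaces $19$.
\end{proof}

\end{document}
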